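\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\qm}{\mathrm{Qm}}
\newcommand{\Qq}{\mathfrak{Q}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\title[The moduli space of quasimorphisms as a convex set]{The moduli space of quasimorphisms on a subshift as a convex set}
\author{Claude}
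\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell, Carrasco, Corso and Rodr\'iguez-Hertz used thermodynamic formalism to show that the linearly growing quasimorphisms on a mixing subshift of finite type, taken up to rough similarity, form a contractible, unbounded, separable and incomplete metric space. We give a short, self-contained proof which uses no invariant measures, no pressure and no growth rates. Averaging along periodic orbits identifies the space with a convex set of bounded functions, and each property is read off from this set. The proof gives more than incompleteness: the space is meagre in itself.

We also recover the theorem that pressure curves are bi-infinite geodesics. Here a direct count of words replaces Gibbs states and large deviations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many geometric structures are determined by the lengths they assign to closed curves, and two such structures can be compared through the extreme ratios of those lengths. This idea underlies the Thurston metrics on Teichm\"uller space and Outer space, and the metric on the space of metric structures of a hyperbolic group~\cite{Reyes,CR}. Cantrell, Carrasco, Corso and Rodr\'iguez-Hertz~\cite{CCCR} recently carried it over to symbolic dynamics, where quasimorphisms serve as length functions. They derive the global properties of the resulting moduli space from the thermodynamic formalism of quasimorphisms.

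Our aim is to derive the same properties directly from the definitions. The only outside facts we use are Fekete's lemma on subadditive sequences and Baire's theorem, and the latter can be avoided (Remark~\ref{rem.explicit}). We first recall the objects introduced in~\cite{CCCR}.

\subsection{The symbolic moduli space}
Let $(\Sigma_A,\sigma)$ be a mixing one-sided subshift of finite type on $k\ge 2$ letters. Thus $A$ is a $k\times k$ matrix of zeros and ones, and there is $M\geq 1$ such that $A^n$ has positive entries for all $n\ge M$. Let $\W_n$ be the set of words $x_1\cdots x_n$ with $A_{x_i,x_{i+1}}=1$ for $1\le i<n$, let $\W=\bigcup_{n\ge1}\W_n$, and denote the length of $w$ by $|w|$. We write $\Fix=\{w\in\W: ww\in\W\}$ for the set of \emph{periodic words}.

\begin{definition}[Quasimorphism]
The vector space $\qm$ of \emph{quasimorphisms} consists of the functions $\psi\colon\W\to\R$ whose \emph{defect}
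\[
D_\psi=\sup\{|\psi(uv)-\psi(u)-\psi(v)| : u,v,uv\in\W\}
\]
is finite. We write $\psi\in\qm^{++}$ if, in addition, there are $\tau,C>0$ with $\psi(w)\ge\tau|w|-C$ for all $w\in \W$.
\end{definition}

The \emph{homogenization} of $\psi\in\qm$ and the \emph{dilation} of $\phi,\psi\in\qm^{++}$ are
\[
\ov\psi(w)=\lim_{n\to\infty}\frac{\psi(w^n)}{n}\quad(w\in\Fix),
\qquad
\Dil(\phi,\psi)=\sup_{w\in\Fix}\frac{\ov\phi(w)}{\ov\psi(w)}.
\]

\begin{definition}[Moduli space]
Call $\phi,\psi\in\qm^{++}$ \emph{roughly similar} if $\psi-\tau\phi$ is bounded for some $\tau>0$. Let $\QM^{++}$ be the set of rough similarity classes $[\psi]$, and put
\[
\Qq([\phi],[\psi])=\log\bigl(\Dil(\phi,\psi)\,\Dil(\psi,\phi)\bigr).
\]
\end{definition}

The result we reprove is the following; Theorem~\ref{thm.main} is a slightly stronger form of it.

\begin{theorem*}[{\cite[\S1.1]{CCCR}}]
The pair $(\QM^{++},\Qq)$ is a contractible, unbounded, separable and incomplete metric space.
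\end{theorem*}

\begin{remark}
1) We assume $k\ge2$ only to exclude the one-point shift, for which $\QM^{++}$ is a point. The same assumption is implicit in~\cite{CCCR}, where the shift has positive entropy.\\
2) The supremum defining $\Dil$ is taken in~\cite{CCCR} over periodic words up to cyclic permutation, which gives the same number.
\end{remark}

\subsection{The idea of the proof}
We replace $\psi$ by the bounded function $\wh\psi(w)=\ov\psi(w)/|w|$ on $\Fix$, and fix the scale by requiring $\wh\psi(a)=1$ at one periodic word $a$. This condition is affine, so $\QM^{++}$ becomes a convex set with the uniform topology. The function $\wh\psi$ is determined to within $D_\psi/n$ by the finitely many values of $\psi$ on $\W_n$, and this gives separability.

Incompleteness comes from a rate of convergence. Along a suitable sequence of periodic words $a^nb$, every quasimorphism satisfies
\[
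\wh\psi(a^nb)=\wh\psi(a)+O(1/n).
\]
However, for any given $n$, a perturbation of uniform size $\epsilon$ raises $\wh\psi(a^nb)$ by $\epsilon$ and leaves $\wh\psi(a)$ unchanged. The rate therefore does not survive uniform limits.

\section{Statements of results}

\subsection{The space of quasimorphisms}

\begin{theorem}\label{thm.main}
The pair $(\QM^{++},\Qq)$ is a contractible, unbounded and separable metric space. It is a countable union of closed subsets with empty interior. Consequently neither $\Qq$ nor any other metric with the same topology is complete.
\end{theorem}

Separability is proved in the following more precise form, also due to~\cite{CCCR}. A quasimorphism $\psi$ is \emph{twin} to $F\colon\Sigma_A\to\R$ if $\ov\psi(w)=\sum_{i=0}^{|w|-1}F(\sigma^iw^\infty)$ for all $w\in\Fix$, where $w^\infty=www\cdots$.

\begin{theorem}\label{thm.lc}
The classes of those $\psi\in\qm^{++}$ which are twin to a locally constant function with rational values form a countable dense subset of $\QM^{++}$.
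\end{theorem}

\subsection{Pressure geodesics}
The \emph{pressure} of $\rho\in\qm$ is
\[
P(\rho)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\W_n}e^{\rho(w)}.
\]
For $\phi,\psi\in\qm^{++}$ and $t\in\R$, exactly one $s\in\R$ solves $P(t\psi-s\phi)=0$ (see \S\ref{sec.pressure}), and we denote it by $P(\psi,\phi)(t)$. The next statement is the geodesic theorem of~\cite[\S2.3]{CCCR}. It is not used in the proofs of Theorems~\ref{thm.main} and~\ref{thm.lc}.

\begin{theorem}\label{thm.geo}
Let $\phi,\psi\in\qm^{++}$ and set $\psi_t=P(\psi,\phi)(t)\,\phi-t\psi$. Then $\psi_t\in\qm^{++}$ for every $t\in\R$. If $[\phi]\ne[\psi]$, the path $t\mapsto[\psi_t]$ passes through $[\phi]$ and $[\psi]$, and there is an increasing homeomorphism $\lambda\colon\R\to\R$ such that
\[
\Qq([\psi_s],[\psi_t])=|\lambda(t)-\lambda(s)|\qquad\text{for all }s,t\in\R.
\]
In other words, the path is a reparametrised bi-infinite geodesic.
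\end{theorem}

\subsection{Other works}
Apart from the assertion of meagreness and its consequence for other metrics, the statements above belong to~\cite{CCCR}; our contribution is their proof. In~\cite{CCCR}, quasimorphisms are normalised by their growth rate. Unboundedness is obtained from analogues of word metrics, and Theorem~\ref{thm.lc} from Cuneo's theorem~\cite{Cuneo} on almost additive sequences. Incompleteness rests on two further results: a quasimorphism has a unique equilibrium state~\cite{CRH}, whereas some continuous potentials have several. Cantrell, Mart\'inez-Granado and Reyes~\cite{CMR} had used that strategy for hyperbolic groups. Finally, the inclusion $\psi_t\in\qm^{++}$ is deduced from a large deviation principle. None of these tools is needed here.

Several of our ingredients are borrowed. Lemma~\ref{lem.sign} is the usual Liv\v{s}ic-type closing argument, versions of which appear in~\cite{CCCR}. Contraction along straight lines is used in~\cite{Reyes,CCCR}; the affine normalisation makes its continuity automatic. Formula~\eqref{eq.osc} says that $\Qq$ is Hilbert's projective metric on a cone of positive functions~\cite{Birkhoff}. Projective lines are classically geodesics for such metrics (see for instance~\cite{NW}), and the last step in the proof of Theorem~\ref{thm.geo} is that computation. The version of Theorem~\ref{thm.geo} for hyperbolic groups is in~\cite{CR}.

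Counting quasimorphisms go back to Brooks~\cite{Brooks}. Lemma~\ref{lem.block} is the periodic-orbit form of the standard approximation of an almost additive sequence by Birkhoff sums~\cite[Proposition~A.5]{FH}. The perturbations in Example~\ref{ex.g} come from potentials which depend only on the waiting time for one letter, as do Hofbauer's examples~\cite{Hofbauer}, although we use nothing about their equilibrium states. Lemma~\ref{lem.gap} is the analogue for quasimorphisms of the known fact that the pressure of a regular potential exceeds its largest ergodic average. For proofs of such gaps by editing and counting words, see~\cite{CT,CC}.

\section{Preliminaries}

\subsection{Subshifts of finite type}\label{sec.loops}
Fix a periodic word $a$ of minimal length. It describes a shortest cycle in the directed graph with adjacency matrix $A$, so it repeats no letter. \emph{Some letter $c$ does not occur in $a$.} Otherwise the cycle would visit every vertex, and the graph could have no further edge, because any such edge would create a shorter cycle. Then $A$ would be a permutation matrix, which is incompatible with mixing when $k\ge2$.

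Call $w\in\W$ a \emph{loop} if it begins with the first letter of $a$ and $wa\in\W$. The word $a$ is a loop. Products of loops are loops, so every loop is periodic. Since $A^M$ and $A^{M+1}$ have positive entries, for each $u\in\W$ we can choose $p,q\in\W_M$ such that
\[
u^\circ=p\,u\,q
\]
is a loop. We set $b=c^\circ$. Thus $a$ and $b$ are loops, and the letter $c$ occurs in $b$ but not in $a$.

\subsection{Periodic averages}
Let $\psi\in\qm$. By induction,
\begin{equation}\label{eq.prod}
\Bigl|\psi(u_1\cdots u_m)-\sum_{i=1}^m\psi(u_i)\Bigr|\le(m-1)D_\psi
\qquad\text{whenever }u_1\cdots u_m\in\W.
\end{equation}
In particular $\psi(w)=O(|w|)$. For $w\in\Fix$ the sequence $\psi(w^n)+D_\psi$ is subadditive, so $\ov\psi(w)$ exists. With $C_\psi=2D_\psi+2\max_{\W_M}|\psi|$, inequality~\eqref{eq.prod} gives
\begin{equation}\label{eq.close}
|\ov\psi(w)-\psi(w)|\le D_\psi\quad(w\in\Fix),
\qquad
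|\psi(u^\circ)-\psi(u)|\le C_\psi\quad(u\in\W).
\end{equation}

Define $\wh\psi(w)=\ov\psi(w)/|w|$. The map $\psi\mapsto\wh\psi$ is linear and takes values in the space $\ell^\infty(\Fix)$ of bounded functions, whose supremum norm we denote by $\|\cdot\|$. It sends the word length $\ell(w)=|w|$ to the constant function $1$.

\begin{lemma}\label{lem.sign}
For $\psi\in\qm$ the following hold:
\begin{enumerate}
\item $\psi$ is bounded below if and only if $\wh\psi\ge0$;
\item $\psi$ is bounded if and only if $\wh\psi=0$; and,
\item $\psi\in\qm^{++}$ if and only if $\inf\wh\psi>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi$ is bounded below, then $\ov\psi\ge0$ by definition. Conversely, if $\ov\psi\ge0$, then~\eqref{eq.close} gives $\psi(u)\ge\ov\psi(u^\circ)-D_\psi-C_\psi\ge-D_\psi-C_\psi$ for all $u\in\W$. This proves (1). For (2) apply (1) to $\pm\psi$, and for (3) apply it to $\psi-\tau\ell$ with $\tau>0$.
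\end{proof}

\subsection{Counting quasimorphisms}\label{sec.count}
Given $r\colon\W_n\to\R$, define
\[
N_r(x_1\cdots x_m)=\sum_{i=1}^{m-n+1}r(x_i\cdots x_{i+n-1}),
\]
the sum being zero if $m<n$. At most $n-1$ windows of length $n$ straddle the junction in a product $uv$, so $N_r\in\qm$. For $w\in\Fix$, the number $\wh N_r(w)$ is the mean of $r$ over the windows of length $n$ in the periodic sequence $w^\infty$. Hence $N_r$ is twin to the locally constant function $x\mapsto r(x_1\cdots x_n)$, and
\begin{equation}\label{eq.mean}
\min r\le\wh N_r\le\max r.
\end{equation}

\begin{example}[Detecting a letter]\label{ex.g}
Let $r\colon\W_n\to\{0,1\}$ be the indicator function of the words containing $c$, and put $g_n=\wh N_r$. Then
\begin{equation}\label{eq.g}
0\le g_n\le1,\qquad g_n(a)=0,\qquad g_{|w|}(w)=1\ \text{ for every $w\in\Fix$ containing $c$}.
\end{equation}
Indeed, no window of $a^\infty$ contains $c$, while each window of length $|w|$ in $w^\infty$ contains all the letters of $w$.
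\end{example}

\section{The space of quasimorphisms}

This section proves Theorems~\ref{thm.main} and~\ref{thm.lc}. Our model for the moduli space is the convex set
\[
K=\{\wh\psi:\ \psi\in\qm,\ \inf\wh\psi>0,\ \wh\psi(a)=1\}\subset\ell^\infty(\Fix).
\]
It contains the constant $1$. By~\eqref{eq.g}, if $f\in K$, then $f+tg_n\in K$ for all $t\ge0$ and $n\ge1$.

\subsection{Basic properties}

\begin{proposition}\label{prop.model}
The function $\Qq$ is a metric, and $[\psi]\mapsto\wh\psi/\wh\psi(a)$ is a homeomorphism from $(\QM^{++},\Qq)$ onto $(K,\|\cdot\|)$. The space $(\QM^{++},\Qq)$ is contractible and unbounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.sign}(2), $\phi$ and $\psi$ are roughly similar exactly when $\wh\psi=\tau\wh\phi$ for some $\tau>0$. Together with Lemma~\ref{lem.sign}(3), this shows that the map is a well-defined bijection. We use it to identify $\QM^{++}$ with $K$. The definition of $\Qq$ then reads
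\begin{equation}\label{eq.osc}
\Qq(f,g)=\sup\log\frac fg-\inf\log\frac fg .
\end{equation}
The quantity $\sup-\inf$ is a seminorm on $\ell^\infty(\Fix)$, so $\Qq$ is finite, symmetric and satisfies the triangle inequality. Since $\log(f/g)$ vanishes at $a$,
\begin{equation}\label{eq.norm}
\|\log f-\log g\|\le\Qq(f,g)\le2\|\log f-\log g\|.
\end{equation}
Thus $\Qq$ is a metric. Each $f\in K$ is bounded away from $0$ and $\infty$, so $\log f_n\to\log f$ uniformly if and only if $f_n\to f$ uniformly. Hence $\Qq$ induces the norm topology on $K$.

A non-empty convex subset of a normed space is contractible. Finally, \eqref{eq.g} and~\eqref{eq.osc} give $\Qq(1+tg_{|b|},1)=\log(1+t)$ for all $t\ge0$, so the space is unbounded.
\end{proof}

\subsection{Density of locally constant functions}

\begin{lemma}\label{lem.block}
Let $\psi\in\qm$ and $n\ge1$, and let $r$ be the restriction of $\psi/n$ to $\W_n$. Then $\|\wh\psi-\wh N_r\|\le D_\psi/n$.
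\end{lemma}

\begin{proof}
Take $w\in\Fix$, write $w^\infty=x_1x_2\cdots$, and put $s_j=\psi(x_1\cdots x_j)$. The word $x_1\cdots x_j$ is a power of $w$ followed by fewer than $|w|$ letters, so $s_j/j\to\wh\psi(w)$. Also
\[
|s_{j+n}-s_j-\psi(x_{j+1}\cdots x_{j+n})|\le D_\psi\qquad(j\ge1).
\]
Summing over $1\le j\le L$ and dividing by $nL$, we find
\[
\Bigl|\frac1n\sum_{i=1}^n\frac{s_{L+i}-s_i}{L}-\frac1L\sum_{j=1}^Lr(x_{j+1}\cdots x_{j+n})\Bigr|\le\frac{D_\psi}{n}.
\]
As $L\to\infty$, the two terms on the left tend to $\wh\psi(w)$ and $\wh N_r(w)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lc}]
There are countably many locally constant functions with rational values, and by Lemma~\ref{lem.sign}(2) each determines at most one class. For density, let $\psi\in\qm^{++}$ and choose $r_n\colon\W_n\to\mathbb Q$ within $1/n$ of $\psi/n$. By Lemma~\ref{lem.block} and~\eqref{eq.mean}, $\|\wh\psi-\wh N_{r_n}\|\le(D_\psi+1)/n$. Hence $N_{r_n}\in\qm^{++}$ for large $n$ by Lemma~\ref{lem.sign}(3), and $[N_{r_n}]\to[\psi]$ by Proposition~\ref{prop.model}.
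\end{proof}

\subsection{Non-completeness}
Let $w_n=a^nb$. For each integer $j\ge1$ consider the closed subset
\[
K_j=\{f\in K:\ |f(w_n)-1|\le j/n\ \text{ for all }n\ge1\}
\]
of $K$.

\begin{proposition}\label{prop.meagre}
The sets $K_j$ cover $K$, and each has empty interior in $K$.
\end{proposition}

\begin{proof}
Let $f=\wh\psi\in K$, so that $\ov\psi(a^n)=n\ov\psi(a)=n|a|$. By~\eqref{eq.close} and the quasimorphism property, with errors bounded independently of $n$,
\[
|w_n|\,f(w_n)=\psi(a^nb)+O(1)=\psi(a^n)+O(1)=n|a|+O(1)=|w_n|+O(1).
\]
Since $|w_n|\ge n$, it follows that $f\in K_j$ for some $j$.

Now let $f\in K_j$ and $\epsilon>0$, and choose $n>2j/\epsilon$. By~\eqref{eq.g}, the function $f+\epsilon g_{|w_n|}$ lies in $K$ and is within $\epsilon$ of $f$. Its value at $w_n$ is
\[
f(w_n)+\epsilon\ge1-\frac jn+\epsilon>1+\frac jn,
\]
so it does not lie in $K_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
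Combine Proposition~\ref{prop.model}, Theorem~\ref{thm.lc} and Proposition~\ref{prop.meagre}. The last assertion follows from Baire's theorem: a non-empty complete metric space is not a countable union of closed sets with empty interior.
\end{proof}

\begin{remark}\label{rem.explicit}
One can also write down a Cauchy sequence with no limit. Put $n_i=4^i$ and
\[
f_m=1+\sum_{i=1}^m2^{-i}g_{|w_{n_i}|}\in K.
\]
These functions are at least $1$ and converge uniformly, so they are $\Qq$-Cauchy by~\eqref{eq.norm}. Their uniform limit $f$ satisfies $f(w_{n_i})\ge1+n_i^{-1/2}$ for all $i$. It therefore lies in no $K_j$, and hence not in $K$.
\end{remark}

\section{Pressure geodesics}

\subsection{The pressure function}\label{sec.pressure}
For $\rho\in\qm$, the sums $Z_n=\sum_{w\in\W_n}e^{\rho(w)}$ satisfy $Z_{n+m}\le e^{D_\rho}Z_nZ_m$. Thus $P(\rho)$ exists, and it is finite because $\rho(w)=O(|w|)$. Clearly $P(\rho+s\ell)=P(\rho)+s$ for $s\in\R$. Applying Lemma~\ref{lem.sign}(1) to $\eta-(\inf\wh\eta)\ell$ and $(\sup\wh\eta)\ell-\eta$, we obtain
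\begin{equation}\label{eq.mono}
\inf\wh\eta\le P(\rho+\eta)-P(\rho)\le\sup\wh\eta\qquad(\rho,\eta\in\qm).
\end{equation}
For $\phi\in\qm^{++}$, the difference quotients of $s\mapsto P(\rho-s\phi)$ therefore lie between the negative numbers $-\sup\wh\phi$ and $-\inf\wh\phi$. So this map is a decreasing homeomorphism of $\R$, and $P(\psi,\phi)$ is well defined.

The next lemma is what keeps pressure curves inside the moduli space.

\begin{lemma}\label{lem.gap}
If $\rho\in\qm$ and $P(-\rho)=0$, then $\rho\in\qm^{++}$.
\end{lemma}

\begin{proof}
Put $\eta=\rho-(\inf\wh\rho)\ell$, so that $\inf\wh\eta=0$ and $P(-\eta)=\inf\wh\rho$. By Lemma~\ref{lem.sign}(3) it suffices to show that $P(-\eta)>0$.

Lemma~\ref{lem.block} and~\eqref{eq.mean} give $0=\inf\wh\eta\ge(\min_{\W_j}\eta-D_\eta)/j$ for every $j\ge1$. Choose $u_j\in\W_j$ with $\eta(u_j)\le D_\eta$, and let $v_j=u_j^\circ$. This is a loop of length $j+2M$ with $\eta(v_j)\le D_\eta+C_\eta$. For $n\ge1$, let $E_n$ be the set of all words occurring in the pairs
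\begin{equation}\label{eq.pairs}
\bigl(v_j\,ab\,v_{n+1-j},\ \ v_j\,ba\,v_{n+1-j}\bigr),\qquad1\le j\le n.
\end{equation}
These words are loops of a common length $L_n$. By~\eqref{eq.prod}, there is a constant $B$, independent of $n$, such that $\eta\le B$ on $E_n$.

The words $ab$ and $ba$ are different, because $c$ appears earlier in the second. If they first differ at position $d$, the two words of the $j$th pair first differ at position $j+2M+d$. So~\eqref{eq.pairs} lists $n$ distinct elements of $E_n\times E_n$, and $|E_n|\ge\sqrt n$.

Products of $m$ elements of $E_n$ give $|E_n|^m$ distinct words in $\W_{mL_n}$, on each of which $\eta\le m(B+D_\eta)$. Letting $m\to\infty$ yields
\[
P(-\eta)\ge\frac{\frac12\log n-B-D_\eta}{L_n},
\]
and the right-hand side is positive for large $n$.
\end{proof}

\subsection{Distances along a pressure curve}

\begin{proof}[Proof of Theorem~\ref{thm.geo}]
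Write $\beta=P(\psi,\phi)$. By definition $P(-\psi_t)=0$, so $\psi_t\in\qm^{++}$ by Lemma~\ref{lem.gap}.

Suppose now that $[\phi]\ne[\psi]$. Let $R=\wh\psi/\wh\phi$, $m_-=\inf R$ and $m_+=\sup R$. By Lemma~\ref{lem.sign}, $0<m_-<m_+<\infty$. For $s<t$ we have
\[
t\psi-\bigl(\beta(s)+m_\pm(t-s)\bigr)\phi=-\psi_s+(t-s)(\psi-m_\pm\phi).
\]
By~\eqref{eq.mono}, this quasimorphism has pressure at most $0$ for $m_+$ and at least $0$ for $m_-$. Therefore
\begin{equation}\label{eq.slope}
m_-(t-s)\le\beta(t)-\beta(s)\le m_+(t-s).
\end{equation}
Set $y_\pm(t)=\beta(t)-tm_\pm$. Both numbers are positive, because $\beta(t)-tR=\wh\psi_t/\wh\phi$ has positive infimum. In particular $\beta(0)>0$, and by~\eqref{eq.slope} $\beta$ has a zero $t_0<0$. Then $[\psi_0]=[\phi]$ and $[\psi_{t_0}]=[\psi]$.

By~\eqref{eq.slope}, the functions $y_\pm$ are continuous, $y_-$ is non-decreasing and $y_+$ is non-increasing. Their difference $y_-(t)-y_+(t)=t(m_+-m_-)$ is strictly increasing. Hence
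\[
\lambda(t)=\log\frac{y_-(t)}{y_+(t)}
\]
is continuous and strictly increasing, with $\lambda(0)=0$. Monotonicity also shows that the smaller of $y_-(t)$ and $y_+(t)$ is at most $\beta(0)$, so
\[
e^{|\lambda(t)|}\ge1+\frac{|t|(m_+-m_-)}{\beta(0)}.
\]
Thus $\lambda$ is a homeomorphism of $\R$.

Finally, for any $s,t\in\R$ we have $\wh\psi_t/\wh\psi_s=F\circ R$, where
\[
F(x)=\frac{\beta(t)-tx}{\beta(s)-sx}.
\]
On $[m_-,m_+]$ this is a quotient of positive affine functions, so it is continuous and monotone. The supremum and infimum of $F\circ R$ are therefore $F(m_-)$ and $F(m_+)$, in some order, and
\[
\Qq([\psi_s],[\psi_t])=\Bigl|\log\frac{F(m_-)}{F(m_+)}\Bigr|=|\lambda(t)-\lambda(s)|.\qedhere
\]
\end{proof}

\end{document}
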